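\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\cw}[1]{\mathsf{#1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Splitting a simplex in two]{At most six contractive ways\\ to split a simplex in two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Panti proved that, in every dimension $n$ and up to symmetry, exactly three pairs of nonnegative unimodular matrices split the simplex in two and are topologically contractive. We remove the arithmetic hypothesis, and linearity with it: the two maps may be any homeomorphisms onto the two halves that carry faces onto faces. We list all combinatorial types that support a contractive system. There are three, four, five or six of them, according to the residue of $n$ modulo~$12$. If the associated Gauss-type map is continuous, then it is topologically conjugate to the Farey-M\"onkemeyer map; the projective maps with this property form an explicit two-parameter family. The restriction to two symbols is sharp: for every $m\ge3$ the number of contractive unimodular algorithms on $m$ symbols grows exponentially with~$n$.
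\end{abstract}

\thanks{\emph{2020 Math.~Subj.~Class.}: 11J70, 15B51, 37B10}

\maketitle

\section{Introduction and Preliminaries}\label{s1}

Fix $n\ge1$, and let $\Delta$ be the convex hull of the standard basis $e_0,\ldots,e_n$ of $\Rbb^{n+1}$. We write $\norm{\cdot}$ for the $\ell^1$ norm, and index rows and columns by $0,\ldots,n$. A nonsingular nonnegative real matrix $A$ acts on $\Delta$ by $x\mapsto Ax/\norm{Ax}$.

\begin{definition}
A \emph{splitting system} on $m$ symbols consists of $n$-simplexes $\Delta_0,\ldots,\Delta_{m-1}$, with disjoint interiors and union $\Delta$, and of homeomorphisms $A_a:\Delta\to\Delta_a$ that carry faces onto faces. The system is \emph{projective}, \emph{affine}, or \emph{unimodular} if the $A_a$ are induced by nonnegative matrices that are, respectively, nonsingular, column-stochastic, or in $\GL_{n+1}\Zbb$.

For a word $w=a_0\ldots a_{t-1}$ put $A_w=A_{a_0}\cdots A_{a_{t-1}}$ and $\Delta_w=A_w[\Delta]$. The system is \emph{contractive} if, for every infinite sequence $a_0a_1\ldots$, the sets $\Delta_{a_0\ldots a_{t-1}}$ have exactly one point in common.
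\end{definition}

\begin{remark}\label{rem}
\begin{enumerate}
\item By K\"onig's lemma, contractivity means that $\max_{\abs w=t}\diam\Delta_w\to0$.
\item The \emph{Gauss-type map} $G$ of the system sends $x$ to $A_a^{-1}(x)$, where $a$ is least with $x\in\Delta_a$. It is continuous precisely when the maps $A_a^{-1}$ agree wherever their domains overlap.
\item The unimodular splitting systems are the simplex-splitting Iterated Function Systems of~\cite{panti26}.
\end{enumerate}
\end{remark}

\begin{example}
For $n=2$ and $r>0$ consider
\[
A_0=\begin{pmatrix}1&0&r\\0&0&r\\0&1&0\end{pmatrix},\qquad
A_1=\begin{pmatrix}0&r&0\\0&r&1\\1&0&0\end{pmatrix}.
\]
The two halves of $\Delta$ and the images of the vertices do not depend on $r$. For $r=1$ the system is unimodular. It is not contractive, since $A_1A_0$ fixes both $e_1$ and a Perron eigenvector whose eigenvalue is the golden ratio. For $r=1/2$ the system is affine, and we will see that it is contractive.
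\end{example}

Thus arithmetic excludes some ways of splitting $\Delta$ that topology allows. Our main result, Theorem~\ref{main}, finds all of them on two symbols: \emph{among the factorially many combinatorial types at most six support a contractive system, and the list depends only on $n$ modulo $12$}. Theorem~\ref{cont} settles the continuous case, and Theorem~\ref{many} shows that no bound independent of the dimension holds on three or more symbols.

We end this section with a sufficient condition for contractivity. For $\alpha=\beta=1$ and indices chosen in cyclic order it is M\"onkemeyer's convergence theorem~\cite[Satz~10]{monk}, \cite[Lemma~19]{schweiger}.

\begin{theorem}\label{pivot}
Fix $\alpha\ge1$, $\beta>0$ and an integer $b\ge1$. Start with the \emph{pivot} $k_0=e_0$ and the vectors $v_{0,i}=e_i$, $1\le i\le n$. At time $t$ select an index $i_t$, put $v_{t+1,i_t}=v_{t,i_t}+k_t$ and $v_{t+1,i}=v_{t,i}$ for $i\ne i_t$, and put either $k_{t+1}=\alpha k_t$ or $k_{t+1}=\beta v_{t,i_t}$. If every index is selected in any $b$ consecutive steps, then the nested simplexes $K_t\subseteq\Delta$ spanned by the projections of $k_t,v_{t,1},\ldots,v_{t,n}$ shrink to a point.
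\end{theorem}
\begin{proof}
Call a step of the second kind an \emph{exchange}. If there are finitely many exchanges, then the direction of the pivot is eventually fixed and its norm does not decrease. It is added infinitely often to each of the other vectors, and the statement follows. So assume that there are infinitely many.

Put $H_t=\sum_i\norm{v_{t,i}}$, $\mu_t=\min_i\norm{v_{t,i}}\ge1$ and $\gamma=\max(\alpha,\beta)$. Then $H_{t+1}=H_t+\norm{k_t}$ and $\norm{k_t}\le\gamma H_t$. We first show that $H_t/\mu_t$ is bounded.

Fix $t$, and $i$ with $\norm{v_{t,i}}=\mu_t$. For $\theta>0$ let $N(\theta)$ be the number of times $s<t$ with $\norm{k_s}>\theta$, and let $N_i(\theta)$ count those for which $i_s=i$. Group these times into maximal runs of consecutive integers. A run that ends at $s<t-1$ ends with an exchange, in which a vector of norm at most $\theta/\beta$ has its norm increased by more than $\theta$. This happens at most $1+1/\beta$ times for each index, so there are at most $r=1+n(1+1/\beta)$ runs. A run of length $l$ selects $i$ at least $l/b-1$ times, whence $N(\theta)\le b\bigl(N_i(\theta)+r\bigr)$. The pivots added to the $i$th vector have total norm $\int_0^\infty N_i(\theta)\,d\theta<\mu_t$. In particular $N_i(\mu_t)=0$, and we obtain
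\[
N(\mu_t)\le br,\qquad
\sum_{s<t}\min\bigl(\norm{k_s},\mu_t\bigr)=\int_0^{\mu_t}N(\theta)\,d\theta\le b(1+r)\mu_t.
\]
Each step with $\norm{k_s}>\mu_t$ multiplies $H_s$ by at most $1+\gamma$. Therefore $H_t\le(1+\gamma)^{br}\bigl(n+b(1+r)\mu_t\bigr)\le C\mu_t$, with $C$ independent of $t$.

Now let an exchange occur at time $s-1$. Then $\norm{k_s}\ge\beta\mu_{s-1}\ge\beta H_s/(C(1+\gamma))$, so the norms of all $n+1$ vectors at time $s$ have ratios bounded independently of $s$. Write the later vectors in this basis. For a subset $S$ of the basis, let $\nu_t(S)$ be the number of vectors at time $t$ that are supported in $S$. This number never increases. If it is unchanged in a step, and one of the two summands is supported in $S$, then so is the new pivot. Hence, if $\nu_t(S)$ is positive and constant during $b$ steps, the pivot is supported in $S$ at the end of them.

For disjoint $S,S'$ it follows that $\nu_t(S)+\nu_t(S')\le n+1$ drops every $b$ steps, as long as both terms remain positive. So any two vectors at time $s+nb$ have intersecting supports. The vertices of $K_{s+nb}$ are convex combinations of those of $K_s$, and the nonzero coefficients exceed some $\varepsilon>0$ independent of $s$. Thus $\diam K_{s+nb}\le(1-\varepsilon)\diam K_s$ for infinitely many $s$.
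\end{proof}

\section{Splitting in two}\label{s2}

Until Section~\ref{s5} all systems are on the symbols $0,1$. The two halves are then cut out of $\Delta$ by a hyperplane. If $x\ge1$ vertices lie strictly on one side of it and $y\ge1$ strictly on the other, the halves have $n+1-y+xy$ and $n+1-x+xy$ vertices, so $x=y=1$. After renumbering, the hyperplane contains $e_2,\ldots,e_n$ and a point $p$ interior to the edge $\langle e_0,e_1\rangle$, and $e_a\in\Delta_a$ for $a=0,1$.

We use $e_{n+1}$ as another name for $p$. Then $A_a(e_j)=e_{\lambda_a(j)}$, where the list $\lambda_a=(\lambda_a(0),\ldots,\lambda_a(n))$ is an arrangement of $a,2,3,\ldots,n+1$. The pair $(\lambda_0,\lambda_1)$ is the \emph{type} of the system. Two types are \emph{equivalent} if they differ by a renumbering of the vertices that preserves $\set{0,1}$, the letters being exchanged when the vertices $0$ and $1$ are.

Every type is realized by one affine system for each $p$. It is also realized by exactly one unimodular system, since the determinants force the column that projects to $p$ to be $e_0+e_1$. The $21$ classes for $n=2$ are discussed in~\cite{garrity}, and the numbers $160$, $1283$, $11321$ for $n=3,4,5$ are computed in~\cite[\S2]{panti26}.

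We describe a list by a \emph{head} of length $h\le n+1$, with the understanding that it continues as $h+1,h+2,\ldots,n+1$. The following types will occur.
\[
\begin{array}{c|c|c|l}
\text{type}&\text{head of }\lambda_0&\text{head of }\lambda_1&\text{admissible dimensions}\\\hline
\mathrm{I}&0,2&1,2&\text{all }n\\
\mathrm{II}&0,2&2,1&\text{all }n\\
\mathrm{III}&2,0&1,2&\text{all }n\\
\mathrm{IV}&0,2,3&2,3,1&n\text{ even}\\
\mathrm{V}&3,2,0&1,2,3&n\text{ even}\\
\mathrm{VI}&0,2,3,4&2,4,3,1&n\equiv3,6,7,10\pmod{12}
\end{array}
\]
The unimodular system of type I is the M\"onkemeyer pair $(M_0,M_1)$, where $M_a$ has columns $e_a,e_2,\ldots,e_n,e_0+e_1$. Its Gauss-type map is the \emph{Farey-M\"onkemeyer map}.

Panti~\cite[Theorem~2.1]{panti26} proved that the contractive unimodular systems are those of types I, II, III. Earlier he had shown that the affine system of type I with $p$ the midpoint is contractive, and that its tent map is topologically conjugate to the Farey-M\"onkemeyer map~\cite{panti08}. Affine systems belong to the theory of self-affine partitions~\cite{voynov} and of products of stochastic matrices~\cite{hajnal}, \cite{wolfowitz}. Blondel and Olshevsky~\cite{blondel} give a combinatorial convergence test for any finite set of stochastic matrices, and show that the problem is NP-hard already for two matrices. For splitting systems we can give the answer in closed form.

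\begin{theorem}\label{main}
For every $n\ge1$ and every type, the following are equivalent.
\begin{enumerate}
\item Some splitting system of that type is contractive.
\item Every affine system of that type is contractive.
\item The type is equivalent to one of \textup{I--VI}, and $n$ is admissible for it.
\end{enumerate}
The six types are pairwise inequivalent. Hence the number of classes that support a contractive system is $3$ for $n\equiv1,5,9,11$, is $4$ for $n\equiv3,7$, is $5$ for $n\equiv0,2,4,8$, and is $6$ for $n\equiv6,10\pmod{12}$.
\end{theorem}

The unimodular classification is thereby reduced to three explicit pairs.

\begin{corollary}[Panti]\label{uni}
A unimodular system on two symbols is contractive if and only if its type is equivalent to \textup{I}, \textup{II} or \textup{III}.
\end{corollary}

\begin{theorem}\label{cont}
Consider a splitting system on two symbols whose map $G$ is continuous.
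\begin{enumerate}
\item If the system is contractive, then $G$ is topologically conjugate to the Farey-M\"onkemeyer map.
\item If the system is projective, then it is contractive if and only if, up to the order of the letters and to conjugation by a nonnegative monomial matrix, it is induced by
\[
M_0\diag(\alpha,1,\ldots,1),\quad M_1\diag(\beta,1,\ldots,1),\qquad\alpha\ge1,\ \beta>0.
\]
\end{enumerate}
\end{theorem}

For discontinuous $G$ we determine the possible types, but not the set of real parameters for which a projective system of a given type is contractive.

\section{Proof of Theorem~\ref{main}}\label{s3}

A \emph{coloring} is a word $c=c_0\ldots c_n$ over $\cw R$ (red), $\cw B$ (blue) and $\cw W$ (white). A letter $a$ acts on it as follows: put $c_{n+1}=c_0$ if $c_0=c_1$ and $c_{n+1}=\cw W$ otherwise, and let $(c\cdot a)_j=c_{\lambda_a(j)}$. Words act from left to right.

Neither the number of red entries nor that of blue entries can increase. Both are preserved exactly when $c_{1-a}\in\set{\cw W,c_a}$. In that case we call the move \emph{legal}, and we have $c_{n+1}=c_{1-a}$. If $\set{c_0,c_1}=\set{\cw R,\cw B}$, no move is legal.

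An \emph{obstruction} is a coloring $c$ containing both $\cw R$ and $\cw B$, together with a nonempty word $w$ such that $c\cdot w=c$. It gives a periodic two-sided sequence of legal moves, which we call a \emph{play}. For affine systems the next lemma is an instance of the avoiding sets criterion of~\cite{blondel}.

\begin{lemma}\label{crit}
If a type has an obstruction, no system of that type is contractive. If it has none, every affine system of that type is contractive.
\end{lemma}
\begin{proof}
The map $A_a$ sends the face spanned by the red vertices of $c\cdot a$ into the face spanned by the red vertices of $c$, and likewise for blue. So, given an obstruction, every $\Delta_{w^t}$ meets two fixed disjoint faces.

Suppose that there is no obstruction and that the system is affine. Then $(c\cdot w)_j$ is red exactly when column $j$ of the stochastic matrix $A_w$ is supported on red entries of $c$, and likewise for blue. Let $\abs w=3^{n+1}$. If two columns of $A_w$ had disjoint supports, we could color these supports red and blue. Both colors would survive along $w$ and some coloring would repeat, giving an obstruction. So any two columns overlap, and each of these finitely many $A_w$ is a strict $\ell^1$ contraction of $\Delta$.
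\end{proof}

It remains to check that the six types are inequivalent and to prove the following.

\begin{claim}\label{claim}
A type has no obstruction if and only if it satisfies condition \textup{(3)} of Theorem~\ref{main}.
\end{claim}

Define an injection $f_a$ from $\set{0,\ldots,n}\setminus\set{1-a}$ to $\set{0,\ldots,n}$ by $\lambda_a(f_a(i))=i$; the letter $a$ moves the entry in place $i$ to place $f_a(i)$. The arrows $i\to f_a(i)$ form the incomplete graph of~\cite[\S3]{panti26}. Parts (ii) and (iii) of the next lemma appear there as well. The other tool of that paper, that a node cannot carry two incomparable loops, rests on integrality and is false in our setting.

The smallest set of nodes that contains $0,1$ and is closed under $f_0,f_1$ has size $2,2,2,3,3,4$ for the types I--VI. The number of letters with $f_a(a)=a$ is $1,2,0,1,0,1$. So the six types are inequivalent.

Let $I=\set{2,\ldots,n}$. A \emph{pair} is a two-element set of nodes, and its \emph{successors} are its images under those $f_a$ that are defined on it. The only pair without successors is $\set{0,1}$.

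\begin{lemma}\label{basic}
In a type without obstructions:
\begin{itemize}
\item[(i)] no closed walk stays inside $I$;
\item[(ii)] the successor relation has no cycles; in particular, no nonempty word fixes two nodes;
\item[(iii)] the arrows of $f_a$ form a single path, ending at $1-a$ and visiting all nodes, except that $a$ may instead be a fixed point.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), color one node of the walk red and all other nodes blue. For (ii), color the two nodes red and blue and all others white, and go twice around the cycle. By (ii), at most one node lies on a cycle of $f_a$. Such a node is fixed, and equals $a$ by (i). As $f_a$ is injective and undefined only at $1-a$, (iii) follows.
\end{proof}

Call the letter $a$ \emph{short} if $f_a(a)\in\set{0,1}$, and \emph{long} otherwise.

\begin{lemma}\label{short}
A type without obstructions has a short letter.
\end{lemma}
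\begin{proof}
Suppose that both letters are long. By Lemma~\ref{basic}(ii):
\begin{itemize}
\item[$(*)$] if a set $X$ of pairs does not contain all pairs, then some pair outside $X$ has all its successors in $X$.
\end{itemize}
Take a longest sequence of pairs $L_0=\set{0,1},L_1,\ldots,L_s$ such that $L_t\subseteq I$ and $f_0[L_t]=f_1[L_t]=L_{t-1}$ for $1\le t\le s$. Apply $(*)$ to $X=\set{L_0,\ldots,L_s}$. By injectivity $L_t$ is the only predecessor of $L_{t-1}$, so the resulting pair has $L_s$ as its only successor. By maximality it is not contained in $I$. Exchanging the letters if necessary, it is $\set{0,k}$ with $k\in I$. Since the letter $0$ is long, $s\ge1$. By Lemma~\ref{basic}(iii) we can write $L_t=\set{i_t,j_t}$ so that the path of $f_0$ ends with
\[
k\to i_s\to\cdots\to i_1\to i_0=0\to j_s\to\cdots\to j_1\to j_0=1.
\]

Call $t\in\set{1,\ldots,s}$ \emph{crossed} if $f_1(j_t)=i_{t-1}$. In that case the word $10^s$ fixes $j_t$, so at most one $t$ is crossed. Let $f_1^l(1)=0$. If $t=1$ were not crossed, the word $0^{s+1}1^l$ would fix both $0$ and $i_1$, by way of $1$ and $j_1$ respectively. Hence $t=1$ is the only crossed index. The path of $f_1$ therefore contains $i_s\to\cdots\to i_1\to1$, and later ends with $j_s\to\cdots\to j_1\to0$.

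If $f_1(1)=j_s$, then $01^s$ fixes both $0$ and $j_1$. So $f_1(1)$ belongs to no $L_t$. Apply $(*)$ to $X'=X\cup\set{\set{0,k}}$, which does not contain $\set{1,k}$, and obtain a pair $P$.

Suppose that $1\notin P$. The $f_0$-preimages of $L_0,\ldots,L_s$ are in $X'$, so $f_0[P]=\set{0,k}$. Then $i_1\in P$ and $0\notin P$. Hence $f_1[P]$ is defined and contains $1$, which forces $f_1[P]=L_0$ and $P=L_1$, a contradiction.

Thus $1\in P$, and $f_1[P]\in X'$ contains $f_1(1)$; it follows that $f_1(1)=k$. The node $f_1(k)$ is $j_s$, for otherwise it would belong to no $L_t$, would precede $k$ on the path of $f_0$, and would close a walk inside $I$. But now $10^s1$ fixes both $1$ and $k$, our final contradiction.
\end{proof}

When one letter is short, the following lemma confines the other one.

\begin{lemma}\label{window}
Let $2\le r\le q$. On $\set{1,\ldots,q}$ consider the partial map $g(x)=x-1$, undefined at $1$, and a partial injection $f$, undefined exactly at $r$, with $f(1)=q$ and $f(x)<x$ for $x\ne1,r$. If $q\ge4$, then $f$ and $g$ generate a cycle of pairs.
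\end{lemma}
\begin{proof}
Assume not, and put $d=r-1$. The \emph{gap} of a pair is the difference of its elements. Powers of $g$ take $T_e=\set{q-e,q}$ to every pair of gap $e$, and take every such pair to $\set{1,e+1}$. For $e\ne d$ the map $f$ takes the latter to $T_{\psi(e)}$, where $\psi(e)=q-f(e+1)$. So $\psi$ has no periodic points, and every pair of gap other than $d$ leads to $T_d$. Consequently $f$ cannot change the gap of a pair of gap $d$:
\[
\abs{f(x+d)-f(x)}=d\qquad\text{for }2\le x\le q-d,\ x\ne r.
\]
By injectivity, the sign of this difference is constant along any progression $x,x+d,\ldots$ in $\set{2,\ldots,q}\setminus\set r$.

For $2\le x\le d$ induction gives $f(x)=x-1<d$, so the sign is positive along the progression starting at $x$. Therefore $f(x)=x-1$ for all $x\not\equiv1\pmod d$; that is, $\psi(e)=q-e$ whenever $d\nmid e$. If $d\ge3$, or if $d=2$ and $q$ is even, some $e\in\set{1,2}$ has $d\nmid e$ and $d\nmid q-e$. Then $\psi^2(e)=e$, which is impossible.

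Let $d=2$ and $q\ge5$ be odd. As $f(2)=1$ and $f(4)=3$, we have $f(5)\in\set{2,4}$. If $f(5)=4$, then $\psi$ exchanges $4$ and $q-4$. If $f(5)=2$, then $f(q)=q-3$, and $f$ maps
\[
\set{1,2}\to\set{1,q}\to\set{q-3,q}\to\set{q-4,q-3},
\]
from which a power of $g$ returns to $\set{1,2}$.

Finally let $d=1$. If $f(3)=1$, then $f(q)=q-2$, and $\psi$ exchanges $2$ and $q-1$. If $f(3)=2$, then either the sign is positive or $q=4$. In both cases $f(q-1)=q-2$, so $\psi(2)=q-2$ and $\psi(q-2)=2$.
\end{proof}

We need one auxiliary type, VII, whose heads are $0,2,3,4$ and $3,2,4,1$.

\begin{lemma}\label{seven}
A type without obstructions is equivalent to one of \textup{I--VII}.
\end{lemma}
\begin{proof}
Let $b$ be a short letter and $a=1-b$. Exchanging the letters if necessary, we have either $b=0$ and $f_0(0)=0$, or $b=1$ and $f_1(1)=0$. By Lemma~\ref{basic}(iii) we may renumber $I$ so that $f_b(x)=x-1$ for $x\ge2$; that is, $\lambda_b=(b,2,\ldots,n+1)$. By Lemma~\ref{basic}(i), $f_a(x)<x$ for $x\ge2$.

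Put $h=1+\max(1,f_a(a))$. Then $f_a$ maps $\set{0,\ldots,h-1}\setminus\set b$ into $\set{0,\ldots,h-1}$, missing one value. By injectivity $f_a(h)$ is that value if $h\le n$, and $f_a(x)=x-1$ for $h<x\le n$. So $\lambda_a$ is described by a head of length $h$. If $h=2$ we have type I, II or III.

Let $h\ge3$, and identify $\set{a,\ldots,h-1}$ with $\set{1,\ldots,q}$ by a translation, where $q=h-a$. The partial maps $g,f$ induced there by $f_b,f_a$ are as in Lemma~\ref{window}. Indeed, for $a=0$ the exceptional node is $1$; for $a=1$ it is $f_1^{-1}(0)$, which lies in $\set{2,\ldots,h-1}$ because the path of $f_1$ descends from $h-1$ to $0$. Hence $q\le3$.

If $a=0$, the path of $f_0$ ends with $0\to2\to1$, and we have type V. If $a=1$, the path of $f_1$ ends with $1\to2\to0$, or $1\to3\to2\to0$, or $1\to3\to0$; in the last case $f_1(2)=1$. These are the types IV, VI and VII.
\end{proof}

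We now decide which of the seven types have obstructions. In each of them both heads have the same length $h$. Call $c_0\ldots c_{h-1}$ the \emph{core} of a coloring. The remaining entries form a queue: the move at time $t$ \emph{reads} $u_t=c_h$ into the core and \emph{emits} $o_t=c_{1-a}$ at the end of the queue. In a play we have
\begin{equation}\label{delay}
u_{t+n+1-h}=o_t\qquad\text{for all }t.
\end{equation}
Conversely, a periodic sequence of legal moves on cores that contain both $\cw R$ and $\cw B$ is a play as soon as it satisfies~\eqref{delay}.

Every entry of the queue reaches the core. A red or blue entry leaves the core only if $c_a$, which stays, has the same color. Therefore:
\begin{itemize}
\item[$(**)$] at every move of a play, both $\cw R$ and $\cw B$ occur among the $h-1$ entries that stay in the core.
\end{itemize}

\begin{lemma}\label{easy}
Types \textup{I--III} have no obstruction. Types \textup{IV} and \textup{V} have one if and only if $n$ is odd. Type \textup{VII} always has one.
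\end{lemma}
\begin{proof}
For I--III, $(**)$ is impossible because $h-1=1$.

Next consider plays that use only one letter $a$, when $f_a$ is a path through all nodes and $f_a^l(a)=1-a$. Label the nodes by their distance from $1-a$ along the path, taken modulo $n+1$. Legal moves rotate the coloring. All of them are legal exactly when the red set and the blue set are invariant under translation by $l$. So such a play exists if and only if
\begin{equation}\label{gcd}
\gcd(l,n+1)>1.
\end{equation}

In types IV and V the short letter puts the two entries that stay in places $0$ and $1$. By $(**)$, no move is legal afterwards. So a play uses only the long letter, for which $l=2$.

In type VII the core $\cw{RRBB}$ returns to itself under the word $11$, reading $\cw{RB}$ and emitting $\cw{RB}$. It also returns under $101$, reading $\cw{BRB}$ and emitting $\cw{RBB}$. The intermediate cores are $\cw{BBRR}$ in the first case, and $\cw{BBBR}$, $\cw{BBRR}$ in the second. Along any concatenation of these two loops we have $u_t=o_{t+2}$. As $n-1\ge2$, we can choose a concatenation of period $n-1$. Then $u_{t+n-3}=o_t$, which is~\eqref{delay}.
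\end{proof}

\begin{lemma}\label{six}
Type \textup{VI} has an obstruction if and only if $n\equiv2\pmod3$ or $n\equiv0,1\pmod4$.
\end{lemma}
\begin{proof}
The letter $0$ takes the core to $c_0c_2c_3u$ and emits $c_1$. The letter $1$ takes it to $c_2uc_3c_1$ and emits $c_0$. Fix a play. Every statement below also holds with red and blue exchanged. By~\eqref{delay}, the input and the output contain the same factors, equally often per period.

\smallskip\noindent\emph{Step 1: the cores.}
The entry $c_0$ is not always white. Otherwise the letter $0$ would require $c_1=\cw W$, and the letter $1$ would require $c_2=\cw W$. Two nonwhite entries in places $1,3$ would then move to places $2,3$, and from there to places $1,2$, where no move is possible.

Let $c_0=\cw R$. Then $c_1\ne\cw B$, and $c_2$ or $c_3$ is blue. If $c_1=\cw W$ the letter $0$ is forced; this rules out $\cw{RWB}z$, and then $\cw{RWWB}$. The cores beginning with $\cw R$ are thus of the forms $\cw{RRB}z$, $\cw{RRWB}$, and $\cw Rx\cw{RB}$ with $x\ne\cw B$. Discarding the moves that lead to an excluded core, we are left with the following, labelled read/emitted:
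\begin{align*}
&\text{(a) }\cw{RRBB}\xrightarrow{x/\cw R}\cw Bx\cw{BR}\quad(x\ne\cw R),
&&\text{(d) }\cw{RRWB}\xrightarrow{z/\cw R}\cw Wz\cw{BR},\\
&\text{(b) }\cw Rx\cw{RB}\xrightarrow{z/x}\cw{RRB}z,
&&\text{(e) }\cw Wz\cw{BR}\xrightarrow{\cw B/\cw W}\cw{BBR}z,\\
&\text{(c) }\cw{RRB}z\xrightarrow{\cw B/\cw R}\cw{BB}z\cw R\quad(z\ne\cw B),
&&\text{(f) }\cw{WWBR}\xrightarrow{z/\cw W}\cw{WBR}z\xrightarrow{y/\cw W}\cw Ryz\cw B.
\end{align*}
The output $\cw{RW}$ arises only from (a) or (d) and the subsequent move, and is followed by $\cw B$ or $\cw W$. So $\cw{RWR}$ is not a factor. The core $\cw{RRWB}$ can be entered only by the letter $1$, reading $\cw R$. Hence $z\ne\cw R$ in (f), and then $y=\cw R$.

It follows that the play is a concatenation of the \emph{red rounds} below, where $x,y\in\set{\cw W,\cw B}$, and of their mirror images, the \emph{blue rounds}.
\[
\begin{array}{c|c|c|c|c}
\text{round}&\text{from}&\text{reads}&\text{emits}&\text{to}\\\hline
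1&\cw{RRBB}&x\cw R&\cw Rx&\cw{BBRR}\\
2&\cw{RRBB}&xy\cw R&\cw Rx\cw B&\cw{RR}y\cw B\\
3&\cw{RRWB}&\cw{RB}&\cw{RW}&\cw{BBRR}\\
4&\cw{RRWB}&y\cw{BR}&\cw{RWB}&\cw{RR}y\cw B\\
5&\cw{RRWB}&\cw Wy\cw R&\cw{RWW}&\cw{RR}y\cw B
\end{array}
\]
The color of the rounds changes exactly after those of length $2$. Three rules hold in the output, and hence in the input.
\begin{itemize}
\item[(i)] $\cw{RW}$ is followed by $\cw B$ or by $\cw{WR}$, since in the output it always begins a red round.
\item[(ii)] $\cw{RR}$ is preceded by $\cw B$, since its first letter is always the second one emitted by a blue round.
\item[(iii)] $\cw{BRBW}$ does not occur, since $\cw{BW}$ begins a blue round, and no round that leads to a blue one emits a word ending in $\cw{BR}$.
\end{itemize}

\smallskip\noindent\emph{Step 2: a red round $2$ never has $xy=\cw{BW}$.}
Such a round would read $\cw{BWR}$ and emit $\cw{RBB}$. Every round that ends at $\cw{RRBB}$, other than a blue round $1$, reads a word ending in $\cw{BR}$. By (iii) the previous round is therefore a blue round $1$. By (ii) it reads $\cw{RB}$, and so it emits $\cw{BR}$. Again by (ii), the next round is not a round $3$. Thus the output contains
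\[
\cw{RRBBRW}z\cw R
\]
for some $z$, and so does the input.

Suppose that the two adjacent $\cw B$'s of this factor are read in the same round. That round is red and reads $\cw{BBR}$, so the one before it reads a word ending in $\cw{RR}$. No round that leads to a red one does this.

So a new round begins with the second $\cw B$, and reads $\cw{BR}$ first. It is a blue round $3$ or a red round $1$. A blue round $3$ must follow a round of length $3$ that reads a $\cw W$, whereas the preceding letters are $\cw{RRB}$. After a red round $1$ we are at $\cw{BBRR}$, with $\cw Wz\cw R$ to be read. A blue round $2$ cannot read this. A blue round $1$ takes us to $\cw{RRBB}$ with $\cw R$ to be read next, which is impossible.

\smallskip\noindent\emph{Step 3: the congruences.}
Count over one period and over both colors. The play passes from $\set{\cw{RRBB},\cw{BBRR}}$ to $\set{\cw{RRWB},\cw{BBWR}}$ some number $N$ of times, and passes back equally often. By Step~2, the former passages are the rounds $2$ with $x=y=\cw W$.

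The factor $\cw{WW}$ is emitted once in each round $5$. It is read once in each of these $N$ rounds, and once in each round $5$ with $y=\cw W$. So there are $N$ rounds $5$ with $y\ne\cw W$. They account for all the passages back, and hence there is no round $3$.

If a red round $1$ were followed by a blue round $2$, the input would contain $\cw Rxy\cw B$ with $x,y\in\set{\cw W,\cw R}$. Rules (i) and (ii) leave only $xy=\cw{RW}$, which Step~2 excludes. So either all rounds are rounds $1$, or all have length $3$ and the same color, say red.

Let a red round begin at time $0$. In the second case $\cw R$ is emitted exactly at the times $t\equiv0$, and read exactly at the times $t\equiv2\pmod3$. By~\eqref{delay}, $n\equiv2\pmod3$. In the first case $\cw R$ is emitted at time $0$, and can be read only at times $t\equiv1,2\pmod4$. By~\eqref{delay}, $n\equiv0,1\pmod4$.

\smallskip\noindent\emph{Step 4: existence.}
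If $n\equiv2\pmod3$, the letter $1$ satisfies~\eqref{gcd} with $l=3$. Rounds $1$ with $x$ always white emit $(\cw{RWBW})^\infty$ and read $(\cw{WRWB})^\infty$; this satisfies~\eqref{delay} for $n\equiv0\pmod4$. Rounds $1$ with $x$ never white emit $(\cw{RBBR})^\infty$ and read $(\cw{BRRB})^\infty$; this satisfies~\eqref{delay} for $n\equiv1\pmod4$.
\end{proof}

The residues not covered by Lemma~\ref{six} are $3,6,7,10$ modulo $12$. Lemmas~\ref{seven}, \ref{easy} and~\ref{six} prove Claim~\ref{claim}, and with it Theorem~\ref{main}.

\section{Proofs of Corollary~\ref{uni} and Theorem~\ref{cont}}\label{s4}

\begin{proof}[Proof of Corollary~\ref{uni}]
In types I--III each letter adds columns $0$ and $1$, keeps one of them, and brings in the next column from the queue. Theorem~\ref{pivot} applies with $\alpha=\beta=1$ and $b=n$.

For the other three types we argue as in~\cite{panti26}. By Lemma~3.2 there, if two nonnegative unimodular matrices fix the same vertex and their images have disjoint interiors, then some product $E$ of them is such that $E^t[\Delta]$ does not shrink to a point. In type V the vertex $e_0$ is fixed by $A_{001}$ and $A_{011}$. In type VI the vertex $e_1$ is fixed by $A_{100}$ and $A_{110}$.

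In type IV, $E=A_1A_0$ fixes $e_1$. For $n=2$ we have $Ee_0=e_2$ and $Ee_2=e_0+e_1+e_2$. For even $n\ge4$ we have $E^{n/2}e_2=e_2+e_3$ and $E^{n/2}e_3=e_1+e_2$. So $E$ has spectral radius greater than $1$, and its Perron eigenvector gives a second fixed point in $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cont}]
If $G$ is continuous, the entries $2,\ldots,n+1$ occupy the same places in $\lambda_0$ and $\lambda_1$. By Theorem~\ref{main}, a contractive system with continuous $G$ may therefore be assumed to have type I. Continuity then says that $A_0$ and $A_1$ agree on the facet $\Phi=\langle e_1,\ldots,e_n\rangle$, which they map onto $\Delta_0\cap\Delta_1$.

(1) We adapt the construction of the Minkowski function in~\cite{panti08}. Let $(A'_0,A'_1)=(M_0,M_1)$, which is contractive, and let $\Delta'_w$ be its simplexes. Starting from the identity $\varphi_0$, define
\[
\varphi_{t+1}=A'_a\circ\varphi_t\circ A_a^{-1}\quad\text{on }\Delta_a.
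\]
Suppose that $\varphi_t$ is a homeomorphism that preserves each face of $\Delta$. Since it preserves $\Phi$, the two formulas agree on $\Delta_0\cap\Delta_1$, and so do their inverses on $\Delta'_0\cap\Delta'_1$. Thus $\varphi_{t+1}$ is a homeomorphism. It maps each face of $\Delta_a$ onto the corresponding face of $\Delta'_a$, and so again preserves the faces of $\Delta$.

By induction $\varphi_t[\Delta_w]=\Delta'_w$ for $\abs w\le t$. By Remark~\ref{rem}(1) both $\varphi_t$ and $\varphi_t^{-1}$ converge uniformly. The limit $\varphi$ is a homeomorphism with $\varphi\circ A_a=A'_a\circ\varphi$, as required.

(2) Take a projective system of type I with $G$ continuous. After rescaling one matrix, $A_0$ and $A_1$ have the same columns $1,\ldots,n$. Put $v_1=e_1$ and $v_{j+1}=A_0v_j$ for $j<n$, so that $v_j$ is a positive multiple of $e_j$. Rescaling both matrices by a common factor, we can arrange that $A_0v_n=v_0+v_1$, with $v_0$ a positive multiple of $e_0$. In the basis $v_0,\ldots,v_n$ the matrices have the stated form, for some $\alpha,\beta>0$.

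If $\alpha\ge1$, Theorem~\ref{pivot} applies with $b=n$. If $\alpha<1$, the first matrix has spectral radius $1$, and its Perron eigenvector gives a fixed point other than $e_0$.
\end{proof}

\section{Coding by more symbols}\label{s5}

Let $c_m(n)$ be the number of contractive unimodular splitting systems on $m$ symbols, regarded as sets of matrices up to conjugation by a permutation matrix. By Corollary~\ref{uni}, $c_2(n)=3$. We do not have a list for $m\ge3$, but we can determine the order of magnitude of $\log c_m(n)$.

\begin{theorem}\label{many}
For every $m\ge3$ there is a constant $\kappa_m$ such that $4^{n-1}\le c_m(n)\le\kappa_m^n$ for all $n\ge2$.
\end{theorem}
\begin{proof}
We use the fact that a unimodular matrix with column sums $l_0,\ldots,l_n$ maps $\Delta$ onto a simplex of relative volume $1/(l_0\cdots l_n)$~\cite[p.~388]{nogueira}.

For the lower bound, let $C_1$ and $C_2$ have column $0$ equal to $e_1$ and $e_2$, respectively. Let the other columns of each be an arrangement of
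\[
e_3,\ldots,e_n,\quad e_0+e_1,\quad e_1+e_2
\]
in which every $e_j$ has column index less than $j$. Placing the vectors in this order, we find $2^{n-1}$ choices for each matrix. Up to the order of the columns, $C_1=M_1M_0$ and $C_2=M_1M_1$. Therefore
\[
\set{M_0,\ C_1,\ C_2M_0^{m-3}}\cup\set{C_2M_0^jM_1:0\le j<m-3}
\]
is a splitting system on $m$ symbols.

Right multiplication by $M_0$, $M_1$, $C_1$ or $C_2$ performs one or two steps of the process in Theorem~\ref{pivot}, with $\alpha=\beta=1$ and the pivot in column $0$. It also lowers the index of every other column that is not selected. So that theorem applies with $b=2n+1$, and the system is contractive.

In each of these systems $M_0$ is the only matrix whose image has volume $1/2$. A permutation conjugating one system to another thus commutes with $M_0$. It fixes successively $n,n-1,\ldots,1$, and is the identity. Finally, $C_1$ and $C_2M_0^{m-3}$ are the only matrices of the system whose column $0$ is $e_1$ and $e_2$, respectively. So the $4^{n-1}$ systems are pairwise nonconjugate.

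For the upper bound, recall that $1$ is a sum of $m$ unit fractions in only finitely many ways. Hence there is $U=U(m)$ such that $l_0\cdots l_n\le U$ for every matrix of every unimodular splitting system on $m$ symbols. Call an index $i$ \emph{active} if, in some matrix of the system, row $i$ has a nonzero entry in a column with sum greater than $1$. The number $k$ of active indices is at most $mU\log_2U$.

If $i$ is not active, then row $i$ of $A_a$ has exactly one nonzero entry, in a column $f_a(i)$ that equals $e_i$. A closed walk for the maps $f_a$ would give a product that preserves both a vertex and the opposite facet. In a contractive system we can therefore renumber so that the active indices are $0,\ldots,k-1$, and $f_a(i)<i$ for all $i\ge k$.

Choosing $f_a(k),f_a(k+1),\ldots$ in turn, we have $k$ options each time, by injectivity. The remaining $k$ columns of $A_a$ vanish outside the active rows and have entries at most $U$. Thus for each $k$ there are at most $\bigl(k^{n+1}(U+1)^{k^2}\bigr)^m$ systems, which proves the bound.
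\end{proof}

\end{document}
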